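\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\cores}{cores}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

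\title[Regular realizations of $\SL_2(\F_q)$]{The groups $\SL_2(\F_q)$,
$q=13,17,19,25,29,31$, are regular Galois groups over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize $\SL_2(\F_{25})$ and $\SL_2(\F_{29})$, as well as $\SL_2(\F_q)$ for
$q=13,17,19,31$, by regular extensions of $\Q(t)$. This settles the regular
inverse Galois problem for $\SL_2(\F_q)$ for every odd prime power $q\le31$
other than $23$ and $27$. For $q=25$ we use the mod $5$ cohomology of a family
of elliptic K3 surfaces. For $q=13,17,29,31$ we use rational curves on twisted
Hilbert modular surfaces attached to fields in which $q$ ramifies. In every
case the obstruction to lifting from $\PSL_2(\F_q)$ is removed by a rational
change of variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inverse Galois problem for $\SL_2(\F_q)$}
Let $q$ be an odd prime power. The only involution of $\SL_2(\F_q)$ is central,
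so a realization of this group over $\Q$ contains a totally real
$\PSL_2(\F_q)$-extension. This rules out the odd representations behind the
projective realizations of Shih \cite{Shih} and Zywina \cite{Zywina}. It also
rules out covers with three branch points; see Wewers \cite{Wewers}.

A Galois extension of $\Q(t)$ is \emph{regular} if $\Q$ is algebraically closed
in it. Regular realizations of $\SL_2(\F_q)$ are due to Mestre for $q=3,5,9$
\cite{Mestre90} and $q=7$ \cite{Mestre7}, and to Kl\"uners for $q=11$
\cite{Klueners}. Karabiyik \cite{Kar} recently constructed totally real number
fields with groups $\SL_2(\F_{13})$ and $\SL_2(\F_{19})$, and suggested that
Mestre's method might make these realizations regular. We prove the following.

\begin{theorem}\label{thm:main}
Let $q\in\{13,17,19,25,29,31\}$. Then $\SL_2(\F_q)$ is the Galois group of a
regular extension of $\Q(t)$. It is also the Galois group of infinitely many
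totally real extensions of $\Q$.
\end{theorem}

With the earlier results, it follows that $\SL_2(\F_q)$ occurs over every
number field for all odd $q\le31$, except possibly $23$ and $27$.

\subsection{Projective covers}
A Galois cover of a $\Q$-variety $X$ with group $\PSL_2(\F_q)$ has a class
$\alpha\in\Br(\Q(X))[2]$, the obstruction to lifting its monodromy to
$\SL_2(\F_q)$. Theorem~\ref{thm:main} is deduced in \S\ref{ss:proof} from the
next statement.

\begin{theorem}\label{thm:covers}
For each $q$ as above there is a geometrically connected
$\PSL_2(\F_q)$-cover of $\PP^1_\Q$ with $\alpha=0$.
\end{theorem}

\subsection{Constructing the covers}
To obtain even representations from geometry, we reduce an orthogonal lattice
at a prime dividing its discriminant and discard the radical. Complex
conjugation can then act as a scalar on what remains.

For $q=25$ the lattice has rank five. It comes from the quadratic twists of an
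elliptic surface with a fibre of type $I_5$, and gives a representation in
$\mathrm O_4^-(\F_5)$. We use middle convolution \cite{Katz,DR} for the monodromy.
We express $\alpha$ by trace forms, in the spirit of Serre's formula
\cite{Serre}, and move a zero of $\alpha$ by the group law of an elliptic curve.

For the primes $13,17,29,31$ we use a Hilbert modular surface modulo the
exchange of its two factors, twisted as Shih twisted modular curves. We find
pencils of rational curves on it by the method of Hirzebruch and Van de Ven
\cite{HV}. On these curves $\alpha$ has up to six poles. Mestre's theorem
\cite{Mestre4} treats four, and the extension we need is Lemma~\ref{lem:kill}.

\begin{remark}
We do not obtain infinitely many $q$, and we have not been able to treat $23$
or $27$. The case $q=19$ follows the suggestion in \cite{Kar} and relies on the
computations there. The other cases use no machine computation.
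\end{remark}

\subsection{Overview}
Section~\ref{s:lift} contains the lifting lemmas and the case $q=19$.
Section~\ref{s:25} treats $q=25$. Section~\ref{s:hms} sets up the Hilbert
modular surfaces, which are used for $13,29,31$ in \S\ref{s:29} and for $17$
in \S\ref{s:17}. Section~\ref{s:tower} records an $\ell$-adic consequence.

\subsection{Notation}
Brauer groups are written additively, and $(a,b)$ is a quaternion symbol. We
identify quadratic characters with square classes, and $a\sim b$ means that
$a/b$ is a square. For a quadratic form, $\hw\langle a_1,\dots,a_n\rangle=
\sum_{i<j}(a_i,a_j)$. For an odd prime $\ell$, let $\omega$ be the mod $\ell$
cyclotomic character. The obstruction to $\omega$ having a square root with
values in $\overline\F_\ell^\times$ is the class $\beta_\ell\in\Br(\Q)[2]$
ramified exactly at $\ell$ and $\infty$.

\section{From a projective cover to $\SL_2(\F_q)$}\label{s:lift}

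\subsection{The embedding problem}
For a homomorphism $\Gal_k\to\PGL_2(\overline\F_q)$, let
$\alpha\in H^2(k,\pm1)=\Br(k)[2]$ be the obstruction to lifting it to
$\SL_2(\overline\F_q)$. If the image lies in $\PSL_2(\F_q)$, then every lift
lies in $\SL_2(\F_q)$. A \emph{pole} of a Brauer class is a prime divisor at
which its residue is nontrivial. The class of a cover has no pole where the
inertia group has odd order. Its value at a point where the cover is \'etale is
the obstruction for the fibre.

\subsection{Removing the obstruction}
When $\infty$ is not a pole, part (a) below is Mestre's theorem
\cite{Mestre4}. Mestre also studied five poles, and eight poles with constant
residue \cite{Mestre5,Mestre8}. The substitution $-e/d$ in the proof is the one
used for conic bundles by Koll\'ar and Mella \cite{KM}.

\begin{lemma}\label{lem:kill}
Let $\alpha\in\Br(\Q(t))[2]$ vanish over $\Q((t^{-1/2}))$. Suppose that either
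\begin{enumerate}
\item[(a)] the poles of $\alpha$ other than $\infty$ have total degree at most
$4$; or
\item[(b)] $\alpha-(\Delta,A)\in\Br(\Q)$ for some $\Delta,A\in\Q[t]$, with
$\Delta$ separable of degree $6$ and $A$ nonzero of degree $0$ or $2$.
\end{enumerate}
Then $\varphi^*\alpha=0$ for some nonconstant $\varphi\in\Q(s)$. In case
\textup{(a)}, if $\infty$ is not a pole, one can take $\deg\varphi\le8$.
\end{lemma}

\begin{proof}
In case (a), let $\Delta$ be a monic separable quartic vanishing at the finite
poles. In both cases put $L=\Q[\theta]=\Q[t]/(\Delta)$, let $a\in L^\times$
represent the residues, and put $r=\Nm(a)$. By Faddeev's exact sequence,
$\alpha-\cores_{L/\Q}(a,t-\theta)$ is constant. It vanishes over
$\Q((t^{-1/2}))$, so it is zero. The residue of $\alpha$ at $\infty$ is $r$.

A monic quartic $Q$ over $\Q(s)$ is uniquely of the form
$(t^2+bt+c)^2+dt+e$. Suppose that $Q(\theta)=ay^2$ with $y\in L\otimes\Q(s)$,
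and that $\varphi=-e/d$ is nonconstant. Then
$d(\varphi-\theta)=(\theta^2+b\theta+c)^2-ay^2$ is a norm from the algebra
obtained by adjoining $\sqrt a$. Hence
\begin{equation}\label{eq:rd}
\varphi^*\alpha=\cores(a,d)=(r,d).
\end{equation}

In case (b) there is no pole at $\infty$, so $r$ is a square. Let
$\mathcal V\subset\PP(L\oplus\Q)=\PP^6$ consist of the $(y:w)$ such that the
coefficients of $\theta^5$ and $\theta^4$ in $ay^2$ are $0$ and $w^2$. With
$\Delta$ scaled to be monic, its equations over $\overline\Q$ are
\[
\sum_i\frac{a_iy_i^2}{\Delta'(\theta_i)}=0,\qquad
\sum_i\frac{\theta_ia_iy_i^2}{\Delta'(\theta_i)}=w^2 .
\]
Thus $\mathcal V$ is a smooth intersection of two quadrics. In each factor of
$L$ we have $A(\theta)=0$ or $a\sim A(\theta)$. So $ay^2=A(\theta)$ has a
nonzero solution, which gives a rational point $(y:0)$. Therefore $\mathcal V$
is unirational over $\Q$ \cite[\S2]{CSS}. The map sending $(y:w)$ to the monic
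quartic $Q$ with $Q(\theta)=a(y/w)^2$ is dominant. Hence $-e/d$ is nonconstant
on some curve $\PP^1_\Q\to\mathcal V$, and \eqref{eq:rd} proves (b).

In case (a), for $y\in L$ let $p(t)=p_3t^3+\dots+p_0$ satisfy $p(\theta)=ay^2$.
Then $p_3=\Tr(ay^2/\Delta'(\theta))$ is a quadratic form in $y$ of rank $4$ and
determinant $r$. The form $p_3-2(x_1^2-rx_2^2)$ has rank $6$ and negative
determinant. It is therefore indefinite, and isotropic over $\Q$. So we can
choose $y$ with $p_3\ne0$ and $(r,2p_3)=0$. Take $Q=\Delta+s^2p$. Then $e$ has
degree $8$ in $s$, and $d$ has degree $6$ and leading coefficient $(p_3/2)^3$.
Thus $\varphi$ is nonconstant of degree at most $8$. If $r$ is a square, we are
done. Otherwise $\varphi^*\alpha=(r,d)$ vanishes over $\Q((1/s))$. It falls
under (b) if $d$ is separable, and under the case just completed if not.
\end{proof}

\subsection{Connectedness after base change}

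\begin{lemma}\label{lem:conn}
Let $\ell\ge13$ be prime. Let $C'\to\PP^1$ be a geometrically connected
$\PSL_2(\F_\ell)$-cover with at least two geometric branch points of index
$\ell$. Then its pullback by any nonconstant $\varphi\colon\PP^1\to\PP^1$ is
geometrically connected.
\end{lemma}

\begin{proof}
Otherwise $C'/H$ has genus $0$ for some maximal subgroup $H$, say of index $n$.
Let $g\ne1$ generate inertia at a third branch point. If $H$ is a Borel
subgroup, then $n=\ell+1$, and the three points contribute at least
$2(\ell-1)+(\ell-1)/2>2n-2$ to the Riemann--Hurwitz formula. Otherwise
Dickson's list gives $\ell\nmid|H|$ and $|H|\le\ell(\ell-1)/4$. Since $g$ has
at least $\ell(\ell-1)/2$ conjugates, it fixes at most $n/2$ cosets. The
contribution is then at least $2n(1-1/\ell)+n/4>2n-2$. Both cases are
impossible.
\end{proof}

We will also use the following remark. Take a geometrically connected cover of
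a surface, with simple group, and a pencil with irreducible general member. The
geometric monodromy group of the general member is a normal subgroup. So it is
the whole group as soon as that member meets the branch divisor transversally
somewhere.

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
The cover of Theorem~\ref{thm:covers} lifts to a homomorphism
$\Gal_{\Q(t)}\to\SL_2(\F_q)$. No proper subgroup of $\SL_2(\F_q)$ maps onto
$\PSL_2(\F_q)$, so the lift is surjective on $\Gal_{\overline\Q(t)}$. This is
the regular realization. By Hilbert's irreducibility theorem it has surjective
specializations $\rho$ with infinitely many different projective kernels.
Complex conjugation maps to $\pm I$. If the sign is negative, twist $\rho$ by
an odd quadratic character, as in \cite{Kar}. The twist is still surjective and
cuts out a totally real field. \qed

\subsection{The case $q=19$}
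In \cite[\S4]{Kar} a cover of $\PP^1_\Q$ is constructed with four branch
points, geometric group $\PSL_2(\F_{19})$, and arithmetic group inside
$\PGL_2(\F_{19})$. It has an unramified rational fibre with group
$\PSL_2(\F_{19})$ whose embedding problem is solvable. The group of such a
fibre surjects onto the quotient of the arithmetic group by the geometric one,
so these two groups are equal. Move the fibre to $\infty$.
Lemma~\ref{lem:kill}(a) kills $\alpha$ by a map of degree at most $8$. The
pullback is geometrically connected, because proper subgroups of
$\PSL_2(\F_{19})$ have index at least $20$. This proves
Theorem~\ref{thm:covers} for $q=19$.

\section{The case $q=25$}\label{s:25}

\subsection{An elliptic surface}
Let $k=\Q(u)$, and put $v=2u-\frac12$, $s=u+v$ and $p=uv$. Define an elliptic
curve $E$ over $k(T)$ by
\[
y^2=-4x^3+(T^2+4T-8s)x^2+\bigl(2(2s+p)T-4p-4s^2\bigr)x+p(4T+p-4s).
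\]
Let $n$ run over the roots of $f(n)=n^3-sn+p$. Substitution gives the
following singular fibres. In each, the tangents at the node are defined by
adjoining $\sqrt d$.
\[
\begin{array}{cccl}
\toprule
T&\text{type}&x\text{ at the node}&d\\
\midrule
T_n=3n-4+s/n&I_1&n^2-2n&-f'(n)(n^2-4n+s)\\
u&I_2&-v&d_u=u^2-4u+4v=u^2+4u-2\\
v&I_2&-u&d_v=v^2-4v+4u=(2u-\frac32)^2\\
\infty&I_5&&1\\
\bottomrule
\end{array}
\]
The following identities hold, and so do those obtained by exchanging $u$ and
$v$:
\begin{equation}\label{eq:ids}
T_n-u=-\frac{(2n-u)^2(n-v)}{n^3},\quad (n-u)(n-v)=n^2(1-n),\quad
\Nm(n^2-4n+s)=d_ud_v .
\end{equation}
For distinct roots $n,n'$ we also have $T_n-T_{n'}=-(n-n')^3/nn'$. Let $\Sigma$
be the set consisting of $u$ and the three $T_n$.

\subsection{The Galois group}
Let $E_a$ be the quadratic twist of $E$ by $(T-a)(T-v)$, and put
\[
V=H^1\bigl(\PP^1_{\overline{k(a)}},\,j_*E_a[5]\bigr),
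\]
where $j$ is the inclusion of the locus of good reduction. Cup product makes
$V$ an orthogonal representation of $\Gal_{k(a)}$.

The sheaf $E[5]$ is unramified at $\infty$, and its local monodromies at
$\Sigma\cup\{v\}$ are transvections. It is geometrically irreducible: a
$5$-isogenous curve would have the same Euler number $12$, but would have two
fibres $I_{10}$. So its geometric monodromy group is $\SL_2(\F_5)$.

If $v$ is moved to infinity, $V$ becomes a quadratic twist of the middle
convolution of $E[5]$ with the quadratic character. The standard properties of
middle convolution (\cite{Katz}; see \cite{DR} for finite coefficients) give
the following facts.
\begin{itemize}
\item $V$ has dimension $4$ and is geometrically absolutely irreducible.
\item At $a=\theta\in\Sigma$ inertia acts by a reflection. Its invariants are
$H^1(\PP^1,j_*E_\theta[5])$.
\item At $a=v$ inertia acts by a nontrivial unipotent element. At $a=\infty$ it
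acts by scalars. There is no other ramification.
\end{itemize}

\begin{lemma}\label{lem:25group}
The quadratic space $V$ is nonsplit, so
$\mathrm{SO}(V)/\{\pm1\}\cong\PSL_2(\F_{25})$. The elements of determinant $1$ in
the geometric monodromy group map onto this quotient.
\end{lemma}

\begin{proof}
The surface $E_a$ is a K3 surface with trivial lattice
$U\oplus D_4\oplus D_6\oplus A_4\oplus A_1$, of determinant $160$. Let $\Lambda$
be its orthogonal complement in $H^2(\Z_5(1))$. Then $\det\Lambda=-160$ up to
squares of units. The kernel of the surjection $\Lambda/5\to V$ is the line
contributed by the $I_5$ fibre, and it is the radical. The negative definite
lattice $A_4$ has the Jordan component $\langle-20\rangle$ at $5$, so $\Lambda$
has the component $\langle20\rangle$. Hence $\det V=-8$, which is not a square
modulo $5$.

Let $H$ be the subgroup of the geometric monodromy group generated by its
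elements of order $5$. It is normal and nontrivial, so it fixes no nonzero
vector. By Dickson's list, $H$ is a $5$-group, or $\PSL_2(\F_5)=\Omega_3(\F_5)$,
or $\PSL_2(\F_{25})$. In the first two cases it would fix a vector.
\end{proof}

\subsection{The obstruction}
Let $L$ be the quartic \'etale $k$-algebra of functions on $\Sigma$, and let
$\theta\in L$ be the coordinate. Consider the quadratic form over $k(a)$
\[
\Psi(a)=\Tr_{L/k}\bigl\langle d\,(\theta-a)(\theta-v)\bigr\rangle .
\]
We claim that $\det V=\det\Psi(a)$. By Chebotarev's theorem it suffices to check
this after specializing to a finite field, with quadratic character $\chi$.
There $\det(-\mathrm{Frob}\mid\Lambda)$ is the product of the local root
numbers, which are as follows \cite{Rohrlich}. The two additive fibres
contribute $\chi(-1)$ each. A multiplicative fibre contributes $-1$ if it is
split and $+1$ if not. For a place of degree $m$, this is $(-1)^m$ times the
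value of $\chi$ on the determinant of the corresponding trace form. The fibre
at $\infty$ is split and accounts for the radical of $\Lambda/5$. This proves
the claim. The same argument applies to $E_\theta$ for $\theta\in\Sigma$. It
shows that the inertia invariants of $V$ at $a=\theta$ have the same
determinant as the nondegenerate part of $\Psi(\theta)$.

We need one calculation. For $g=g_2n^2+g_1n+g_0$, the ternary form
$\psi_g=\Tr\langle g/f'(n)\rangle$ has leading principal minors $g_2$,
$g_2(g_0+sg_2)-g_1^2$ and $-\Nm(g)$ in the basis $1,n,n^2$. Since
$\hw\langle a,b,c,abc\rangle=(-ab,-ac)+(-1,-1)$, we get
\begin{equation}\label{eq:hw}
\hw(\psi_g\perp\langle\det\psi_g\rangle)
=\bigl(g_1^2-g_2(g_0+sg_2),\,g_2\Nm(g)\bigr)+(-1,-1).
\end{equation}

Let $C$ be the genus one curve $z^2=\det\Psi(a)$ over $k$. It is branched over
$\Sigma$, and we take as origin the point $O$ above $a=u$. We have
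$\Psi(v)=\psi_g\perp\langle d_u\rangle$ with $g=-(n^2-4n+s)$, so
$\det\Psi(v)\sim d_v\sim1$. Hence the two points $\pm P$ above $a=v$ are
$k$-rational. By Lemma~\ref{lem:25group}, $V$ defines a geometrically connected
$\PSL_2(\F_{25})$-cover of $C$. It is branched only at $\pm P$, with index $5$.
Its obstruction $\alpha$ therefore lies in $\Br(C)$.

\begin{proposition}\label{prop:25}
Put $M=4s^2-14s+16-5p$ and $\lambda=d_u(1-u)(1-v)$. Then
\[
\alpha(O)=(M,5\lambda)+(2,d_u)+\beta_5 .
\]
\end{proposition}

\begin{proof}
Let $w_2(V)$ be the second Stiefel--Whitney class, defined by the Pin cover over
$\overline\F_5$. On $C$ it equals $\alpha$, because
$\mathrm{Spin}_4\to\mathrm{SO}_4$ is the pullback of $\SL_2\to\PGL_2$.

At $a=\theta\in\Sigma$, the Whitney formula shows that the residue of $w_2(V)$
is the determinant of the inertia invariants. By the discussion above this is
also the residue of $\hw\Psi(a)$. Neither class has another finite pole. So
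$w_2(V)-\hw\Psi(a)$ lies in $\Br(k)$.

At $P$, the decomposition group acts through $\omega$ on an inertia group of
order $5$. It therefore lies in a Borel subgroup, with ratio of diagonal
characters $\omega$. Thus $\alpha(P)=\beta_5$, and
\[
\alpha=\hw\Psi(a)+\hw\Psi(v)+\beta_5 .
\]
By \eqref{eq:hw}, $\hw\Psi(v)=(16-2s,d_u)+(-1,-1)$. This equals
$(2,d_u)+(-1,-1)$, since $8-s=4(d_v-d_u)/(u^2-d_u)$ is a norm from
$k(\sqrt{d_u})$.

Over the completion of $C$ at $O$, the form $\Psi$ has square determinant. By
\eqref{eq:ids} it is $\psi_g\perp\langle\det\psi_g\rangle$, where now
\[
g=(n^2-4n+s)(n-1)=-5n^2+(2s+4)n-(s+p),\qquad \Nm(g)=-d_v\lambda .
\]
By \eqref{eq:hw} its invariant is $(M,5\lambda)+(-1,-1)$.
\end{proof}

\subsection{Specializing}
The last form $\psi_g$ is nondegenerate wherever the quartic $\lambda(u)$ is
nonzero, and $M,\lambda,d_u$ have even degree in $u$. So the poles of
$\alpha(O)\in\Br(\Q(u))$ are among the four zeros of $\lambda$. At $u=17/18$,
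\[
M=-\frac{7\cdot67}{18^2},\qquad d_u=\frac{5\cdot173}{18^2},\qquad
(1-u)(1-v)=-\frac7{18^2}.
\]
The symbol $(-7\cdot67,-7\cdot173)$ is ramified exactly at $173$ and $\infty$.
The symbol $(2,5\cdot173)$ is ramified exactly at $5$ and $173$. Hence
$\alpha(O)$ vanishes at $u=17/18$. By Lemma~\ref{lem:kill}(a) there is an
embedding $k\subset\Q(t)$ over which $\alpha(O)=0$. The Brauer pairing on $C$
kills principal divisors, so $\alpha(2mP)=\alpha(O)=0$ over $\Q(t)$ for all
$m\in\Z$.

The point $P$ has infinite order. Indeed, at $u=1$ the four points of $\Sigma$
remain distinct, while $T_n=v$ for the root $n=1$. So $P$ specializes to a
point of order $2$ without being one, and specialization is injective on
torsion in characteristic zero. Moreover $C$ is not isotrivial, because exactly
two points of $\Sigma$ collide at a zero of $d_u$.

Let $C'\to C$ be our cover. For each proper subgroup $H$ of $\PSL_2(\F_{25})$,
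the curve $C'/H$ is ramified over $C$. It thus has genus at least $2$, and it
is not isotrivial. By the theorem of Manin and Grauert \cite{Samuel}, it has
finitely many points over $\overline\Q(t)$. Choose $m>0$ such that $2mP$ lifts
to none of these curves over $\overline\Q(t)$. The fibre of $C'$ over $2mP$ is
then a geometrically connected cover of the $t$-line with $\alpha=0$. This
proves Theorem~\ref{thm:covers} for $q=25$.

\section{Twisted Hilbert modular surfaces}\label{s:hms}

\subsection{The covers}\label{ss:covers}
For $\ell=13,17,29$ let $K=\Q(\sqrt\ell)$, and for $\ell=31$ let
$K=\Q(\sqrt{93})$. These fields have class number one. Write $\OO$ for the ring
of integers, $D$ for the discriminant, $x\mapsto x'$ for conjugation, and $\fl$
for the prime above $\ell$. Let $\varepsilon>1$ generate the totally positive
units. Let $\RR=M_2(\OO)$ if $\ell=31$. Otherwise let $\RR$ be the suborder
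with lower left entry in $2\OO$.

Let $U$ be the normalizer of $\widehat\RR$ in $\PGL_2(\mathbb A_{K,f})$. Let
$\Gamma^+$ be the group of elements of $U\cap\PGL_2(K)$ with totally positive
determinant, and let $\Gamma_0$ be the image of $\RR\cap\SL_2(K)$. Reduction
modulo $\fl$ maps $\Gamma_0$ onto $\PSL_2(\F_\ell)$. Let $\Gamma\subset\Gamma^+$
be the preimage of $\PSL_2(\F_\ell)$. Explicitly:
\begin{itemize}
\item For $\ell=13,29$ we have $\Gamma=\Gamma_0$ and
$\Gamma^+=\langle\Gamma,W\rangle$ with $W=\mat0{-1}20$.
\item For $\ell=31$ we have $\Gamma=\Gamma_0$ and
$\Gamma^+=\langle\Gamma,W\rangle$ with $W=\mat\varepsilon001$. Here
$\varepsilon=(29+3\sqrt{93})/2\equiv-1\pmod\fl$.
\item For $\ell=17$ we have $2=\pi\pi'$ with $\pi=(5+\sqrt{17})/2$, a nonsquare
modulo $\fl$. Then $\Gamma=\langle\Gamma_0,W\rangle$ with $W=\mat0{-1}20$. The
group $\Gamma^+$ is generated by $\Gamma$ and the Atkin--Lehner element of
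determinant $\pi$.
\end{itemize}
In each case $\Gamma^+$ maps onto $\PGL_2(\F_\ell)$. Let $\Gamma(\fl)$ be the
kernel.

We use Deligne's canonical models \cite{Deligne} for
$\mathrm{Res}_{K/\Q}\PGL_2$, whose reflex field is $\Q$. Since
$\det U\supset\widehat\Z^\times$, the component
$Y^+=\Gamma^+\backslash\HH^2$ of level $U$ is defined over $\Q$. Its preimages
at the corresponding smaller levels are
\[
Z=\Gamma(\fl)\backslash\HH^2\longrightarrow Y=\Gamma\backslash\HH^2
\longrightarrow Y^+ .
\]
They are geometrically connected, and they and the action of $\PGL_2(\F_\ell)$
are defined over $\Q$. Conjugation of $K$ induces the involution
$\tau(z_1,z_2)=(z_2,z_1)$, also defined over $\Q$. As $\fl$ is ramified, $\tau$
commutes with $\PGL_2(\F_\ell)$.

Put $X=Y/\tau$ and $X^+=Y^+/\tau$. Then $Z/\tau$ is a $\PGL_2(\F_\ell)$-cover of
$X^+$ and a $\PSL_2(\F_\ell)$-cover of $X$. Let $\alpha^+$ and $\alpha$ be the
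obstructions.

Suppose now that $\ell\ne31$. With its usual $\Q$-structure,
$Y_0=\Gamma_0\backslash\HH^2$ is the coarse moduli space of principally
polarized abelian surfaces $A$ with an $\OO$-action and a subgroup isomorphic
to $\OO/2$. The surface $X^+$ is its quotient by the Atkin--Lehner involutions
and by conjugation of the $\OO$-action. These operations change $A$ by isogenies
of $2$-power degree, so $\PP(A[\fl])$ descends to $X^+$. The resulting cover is
$Z/\tau$: the two agree geometrically, and $\PGL_2(\F_\ell)$ has trivial
centre. By the Weil pairing, a Galois element followed by such an isogeny acts
on $A[\fl]$ with determinant
\begin{equation}\label{eq:det}
\pm\, m\,\omega .
\end{equation}
Here $m\in\{1,2,\pi,\pi'\}$ is the factor by which the isogeny multiplies the
polarization, and the sign is negative exactly when it conjugates the
$\OO$-action. In particular, $X\to X^+$ is the twist by $\Q(\sqrt\ell)$ of the
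double cover $(\Gamma\backslash\HH^2)/\tau$ obtained as a quotient of $Y_0$.

\subsection{Modular curves}\label{ss:curves}
We refer to \cite{vdG} for the following facts. A cusp is resolved by a cycle of
curves $S_i$, indexed by the lattice points on the boundary of the convex hull
of the totally positive integers, modulo $\varepsilon$. The curve indexed by
$\mu$ has as inertia generator the translation by $\mu$. An elliptic point of
type $\frac1e(1,1)$ is resolved by one curve $E$ with $E^2=-e$. Near these
curves the canonical class is
\begin{equation}\label{eq:K}
\mathcal L-\sum S_i-\sum(1-2/e)E ,
\end{equation}
where $\mathcal L$ is the class of weight $2$ forms.

For totally positive $\mu\in\OO$, let $F_\mu$ be the image of the disc
$\{(\mu z,\mu'z)\}$. It is the image of a modular curve, and its image in $Y^+$
is defined over $\Q$. If $F_\mu$ has orbifold Euler characteristic $-\kappa$,
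then $\mathcal L\cdot F_\mu=2\kappa$. The stabilizer of the disc is conjugate,
by $\mat\mu001$, to a subgroup of $\PGL_2(\Q)$. That subgroup normalizes the
Eichler order cut out by $\RR$, and this determines it in the cases below. All
elliptic elements of the stabilizer have type $(1,1)$.

The group $\langle\Gamma_0,W,\tau\rangle$ permutes the discs
\[
a\sqrt D\,z_1z_2+\mu z_2-\mu'z_1+b\sqrt D=0\qquad
(\mu\in\OO,\ a,b\in\Z,\ a\text{ even if }\ell\ne31)
\]
and preserves the norm $\mu\mu'+Dab$. This quadratic form has rank one modulo
$\ell$. Two distinct discs of norms $n_1,n_2$ meet only if they span a positive
definite plane. This requires
\begin{equation}\label{eq:meet}
0<4n_1n_2-x^2\equiv0\pmod\ell\qquad\text{for some }x\in\Z .
\end{equation}
There is no solution when $n_1=n_2\le\ell/4$.

A \emph{mirror} is a curve fixed pointwise by an element of $\Gamma^+\tau$. We
call it \emph{inner} if the element lies in $\Gamma\tau$, and \emph{outer}
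otherwise. Outer mirrors are branch curves of $X\to X^+$. The cover
$Z/\tau\to X$ is unramified along them.

\subsection{An outer mirror}
For $\ell=13,29,31$, let $N\subset X$ be the image of the fixed curve of
$W\tau$. It is $z_1z_2=-\frac12$ for $\ell=13,29$, and $F_{1+\varepsilon}$ for
$\ell=31$.

\begin{proposition}\label{prop:mirror}
The curve $N$ has infinitely many rational points at which $\alpha=0$.
\end{proposition}

\begin{proof}
Let $B=\{g\in M_2(K):Wg'=gW\}$. For $\ell=13,29$, the order
$\RR\cap B=\{\mat ab{-2b'}{a'}:a,b\in\OO\}$ is a maximal order of discriminant
$2\ell$. For $\ell=31$, it is the Eichler order
$\{\mat a{b\nu}{c\nu'}d:a,b,c,d\in\Z\}$ of level $31$, where
$\nu=1+\varepsilon$. Its adelic normalizer lies in $U$. Hence the full
Atkin--Lehner quotient $N^*$ of the associated Shimura or modular curve maps
onto $N$ over $\Q$.

Modulo $\fl$, the units of the order lie in the maximal torus $T$ containing
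$W$. The Atkin--Lehner element at $\ell$ normalizes $T$ without lying in it.
The monodromy of $Z/\tau\to X$ along $N^*$ agrees with that of $Z\to Y^+$ modulo
$W$. So it lies in the normalizer of $T$ in $\PSL_2(\F_\ell)$, which is dihedral
of order $14$, $30$ or $30$ respectively. Its quadratic character $h$ defines
the double cover $X^{2\ell}/w_2\to N^*$ or $X_0(31)\to N^*$, where $X^{2\ell}$
is the Shimura curve of discriminant $2\ell$. These dihedral groups have twice
odd order, and involutions lift to elements of order $4$. Therefore
$\alpha=(h,h)=(h,-1)$ on $N^*$.

The curve $X_0(31)$ has genus $2$, and its hyperelliptic involution $w_{31}$
exchanges the two rational cusps. So for $\ell=31$ we have $N^*=\PP^1_\Q$, and
$h$ may be taken to be a monic sextic.

The curves $X^{26}$ and $X^{58}$ have genus $2$. The involutions
$w_2,w_\ell,w_{2\ell}$ have $2,2,6$ fixed points on the first and $2,6,2$ on
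the second \cite{Ogg}. So $N^*$ has genus $0$, and $h$ has four branch points,
falling into Galois stable sets of sizes $1$ and $3$. Thus $N^*=\PP^1_\Q$, and
we may take $h$ to be a cubic with $h(0)\ne0$. If $c$ is its leading
coefficient, then $h(ct^2)$ is a separable sextic with square leading
coefficient.

In all three cases Lemma~\ref{lem:kill}(b) gives a nonconstant map
$\PP^1_\Q\to N$ on which $\alpha=0$.
\end{proof}

\section{The cases $q=13,29,31$}\label{s:29}

\subsection{A pencil of rational curves}
The surface $Y^+$ has one cusp. In each case $\OO=\Z[\eta]$ and
$\varepsilon=1+r\eta$, as in the table. The cusp cycle consists of curves $S_j$
indexed by $1+j\eta$ for $0\le j<r$, with $S_j^2=-2$ for $j\ne0$. Put
$\mu=1+\eta$, $n=\mu\mu'$ and $F=F_\mu$.
\[
\begin{array}{cccccc}
\toprule
\ell&\eta&r&n&\text{group of }F&\text{signature }(e,e,\infty,\infty)\\
\midrule
13&(3+\sqrt{13})/2&3&3&\langle\Gamma_0(6),w_2\rangle&e=2\\
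29&(5+\sqrt{29})/2&5&5&\langle\Gamma_0(10),w_2\rangle&e=4\\
31&(9+\sqrt{93})/2&3&7&\Gamma_0(7)&e=3\\
\bottomrule
\end{array}
\]
Since $4n<\ell$, distinct translates of the disc of $F$ are disjoint. So on the
minimal resolution, $F$ is a smooth rational curve. It meets $S_1$, $S_{r-1}$
and two curves $E_1,E_2$ of self-intersection $-e$, each transversally, and no
other exceptional curve. By \eqref{eq:K}, its canonical degree is
$2(2-2/e)-2-2(1-2/e)=0$. Thus $\Phi=F+S_1+\dots+S_{r-1}$ is a cycle of
$(-2)$-curves.

The involution $\tau$ sends $S_j$ to $S_{r-j}$. It acts on $F$ as the Fricke
involution, through $W\tau$ for $\ell=13,29$ and through $\mat0{-1}10\tau$ for
$\ell=31$. It exchanges $E_1$ and $E_2$, since the full Atkin--Lehner group of
$F$ has no element of order $2e$. So $\tau$ has three fixed points on $\Phi$:
two on $F$, which are not elliptic, and the middle node of the chain of the
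$S_j$. At each of them $\tau$ is a reflection. The mirror through the node is
$F_{1+\varepsilon}$.

Consequently $\Phi/\tau$ is a chain of rational curves with self-intersections
$(-1,-1)$ or $(-1,-2,-1)$. It is defined over $\Q$. It is therefore a fibre of a
genus $0$ fibration over $\Q$ of a smooth model of $X^+$, and the base is
$\PP^1_\Q$. The horizontal branch curves of $Z/\tau\to X^+$ are those that meet
this fibre. They are:
\begin{itemize}
\item the image of $S_0$, a section with inertia of order $\ell$;
\item the image $E$ of $E_1$ and $E_2$, a section with inertia of order $e$;
\item mirrors, of total degree $4$. The node contributes $2$, and each fixed
point on $F$ contributes $1$.
\end{itemize}
Let $C^+$ be a general rational fibre and $C$ its preimage in $X$.

\subsection{The case $\ell=31$}
The mirror through the node is $N$. The two mirror points on $F$ are inner, and
the inertia along $S_0$ and $E$ has odd order. So $C\to C^+$ is branched at two
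points, both on $N$, and $C$ has genus $0$. On $C$ the class $\alpha$ has at
most four poles, and there are two branch points of index $\ell$. Choose $C$
through one of the points of Proposition~\ref{prop:mirror}, and call that point
$\infty$. Lemmas~\ref{lem:kill}(a) and~\ref{lem:conn} prove
Theorem~\ref{thm:covers} for $q=31$.

\subsection{The cases $\ell=13$ and $\ell=29$}
Now $\varepsilon=\eta^2$, so the mirror through the node is inner. The section
$E$ is a branch curve of $X\to X^+$, since $\Gamma_0(2n)$ has no elliptic
element of order $e$. The outer mirror $N$ meets $F$ at $z=i/\sqrt{2n}$. The
number of branch points of $C\to C^+$ is even, so the remaining mirror point is
inner. Thus $N$ is a section. On $C^+$ the inner mirrors cut out three points,
so $\alpha$ may have six poles on $C$. The next lemma controls their residues.

Let $k=\Q(X^+)$. Let $\sigma_0\in k^\times/k^{\times2}$ be the class of the
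cover $Y^+\to X^+$. Let $\xi$ be the class of $Y_0/\tau\to X^+$, so that $X$ has
class $\ell\xi$ by \eqref{eq:det}.

\begin{lemma}\label{lem:conic}
The class $\gamma=\alpha^++(\xi,2)+\beta_\ell$ is split by
$k(\sqrt{\ell\sigma_0})$.
\end{lemma}

\begin{proof}
We use a cocycle of the kind familiar from Ribet's theory of $\Q$-curves. Let
$A/\overline k$ be the generic abelian surface. View $\xi$ as taking values in
$\{0,1\}$. For $g\in\Gal_k$ there is an isogeny $\mu_g\colon gA\to A$ with
multiplier $2^{\xi(g)}$, unique up to sign. It conjugates the $\OO$-action
according to $\sigma_0(g)$. We have $\mu_g\circ g(\mu_h)=c(g,h)\mu_{gh}$, where
\[
c(g,h)=c_0(g,h)\,2^{\xi(g)\xi(h)},\qquad c_0(g,h)=\pm1 .
\]
Hence $[c]=[c_0]+(\xi,2)$ in $\Br(k)$.

The maps $\mu_g\circ g$ act on $A[\fl]$ with cocycle $c$, and with determinant
$\pm2^{\xi(g)}\omega(g)$ by \eqref{eq:det}. Divide them by square roots of the
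three factors of this determinant. This gives
$\alpha^+=[c_0]+(\sigma_0,-1)+\beta_\ell$. Since $(\ell,-1)=0$, it follows that
$\gamma=[c]+(\ell\sigma_0,-1)$.

The maps $\mu_g\circ g$ also act semilinearly on $\mathrm{Lie}\,A$, with cocycle
$c$. Over $k(\sqrt{\ell\sigma_0})$ they preserve each of the two eigenlines of
$\OO$. So that field splits $[c]$, and hence $\gamma$.
\end{proof}

Choose $C$ through one of the points of Proposition~\ref{prop:mirror}. Choose a
coordinate $x$ on $C^+$ with $N$ at $\infty$ and $E$ at $0$, scaled so that $C$
is given by $x=t^2$. On $C^+$, the class $\ell\sigma_0$ is that of a separable
cubic $\delta(x)$ with $\delta(0)\ne0$. By Lemma~\ref{lem:conic},
$\gamma=(\delta,f)$ for some $f\in\Q(x)^\times$. On $C$ we have $\xi\sim\ell$, so
$\alpha-\gamma$ is constant there. Multiplying $f$ by $x$ does not change the
pullback to $C$, so we may assume that $f$ has even order at $0$.

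By its definition, $\gamma$ has no poles outside $0$, $\infty$ and the zeros of
$\delta$. So every point where $f$ has odd order is split or ramified in the
elliptic curve $\mathcal E\colon y^2=\delta(x)$. Hence $\operatorname{div}f$ is
the pushforward of a rational divisor of degree $0$ on $\mathcal E$. That
divisor is equivalent to $(P)-(\infty)$ for some $P\in\mathcal E(\Q)$. Thus $f$
is a norm from $\Q(\mathcal E)$ times a polynomial $A(x)$ of degree at most $1$.
On $C$ we obtain
\[
\alpha-\bigl(\delta(t^2),A(t^2)\bigr)\in\Br(\Q),\qquad \alpha(\infty)=0 .
\]
There are two branch points of index $\ell$, above $S_0$.
Lemmas~\ref{lem:kill}(b) and~\ref{lem:conn} prove Theorem~\ref{thm:covers} for
$q=13$ and $q=29$.

\section{The case $q=17$}\label{s:17}
Here we replace the outer mirror by a singular point of the branch curve. Let
$\iota$ be the deck involution of $Y\to Y^+$. It multiplies norms of discs by
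$2$.

\subsection{Two rulings}
The surface $Y$ has two cusps, exchanged by $\iota$. The cycle at $\infty$ is
$S_0,\dots,S_4$, with self-intersections $-5,-3,-2,-2,-3$. The curves
$S_0,S_1,S_4$ are indexed by $1,\pi,\pi'$.

The curve $F=F_1$ has group $\langle\Gamma_0(2),w_2\rangle$, of signature
$(2,4,\infty)$. It meets $S_0$, a $(-2)$-curve $E$ and a $(-4)$-curve $Q$.

The curve $G=F_\pi$ has group $\Gamma_0(4)$. Its cusps $\infty$ and $0$ lie on
$S_1$ and $S_4$. Its third cusp maps to $1/\pi'$, the other cusp of $Y$. The
parabolic generator there is $1+\mat{-2}\pi{-2\pi'}2$. The nilpotent part is not
divisible in $\RR$ by any prime, so $G$ meets $\iota S_0$ transversally.

By \eqref{eq:meet}, the curves $F,G,\iota F,\iota G$ are smooth and disjoint in
$Y$. They are also disjoint on the cusp curves. By \eqref{eq:K} they are
$(-1)$-curves.

Every complete curve in $Y$ meets one of these four. To see this, put
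\[
\mathcal L_0=(1+\iota)\bigl(2F+E+G+\tfrac12Q+S_0+\dots+S_4\bigr).
\]
Then $\mathcal L_0$ and $\mathcal L$ have the same degree on each component of
$\mathcal L_0$, namely $\frac12$ on $F$ and $\iota F$, $2$ on $G$ and $\iota G$,
and $0$ on the others. So $\mathcal L_0^2=\mathcal L\cdot\mathcal L_0=6$. By
Siegel's volume formula, $\mathcal L^2=4\zeta_K(-1)\cdot\frac92=6$ as well. The
Hodge index theorem gives $\mathcal L\equiv\mathcal L_0$, and the assertion
follows.

Contract $F$, then $E$, then $G$, and likewise their images under $\iota$. Now
$\Phi_1=S_0+Q$ is a pair of tangent $(-2)$-curves, and $\Phi_2=S_1+\dots+S_4$ is
a cycle of $(-2)$-curves. We have $\Phi_1\cdot\Phi_2=2$, and $\Phi_i$ is
disjoint from $\iota\Phi_i$.

At each fixed point of $\tau$ on $\Phi_2$, two transversal branches are
exchanged, so $\tau$ is a reflection. One fixed point on $S_0$ is of this kind
for $\iota\Phi_2$. An involution acting nontrivially on a $(-2)$-curve is a
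reflection at both of its fixed points or at neither. So the same holds at all
fixed points on $S_0$, and then on $Q$. Thus each $\Phi_i/\tau$ is a pair of
$(-1)$-curves meeting once, and it meets the mirrors in degree $4$.

We obtain two genus $0$ fibrations whose fibres meet once. Each is defined over
$\Q$, since $\Phi_i+\iota\Phi_i$ is. They give a birational map from $X$ to a
product of two conics, which is geometrically $\PP^1\times\PP^1$. By the
previous paragraphs, this map is an open immersion near every point of $X$ off
the images of $F,G,\iota F,\iota G$. All exceptional curves over elliptic points
are contracted. The branch divisor of the cover on $\PP^1\times\PP^1$ therefore
consists of the mirror curve $R$, of bidegree $(4,4)$, and the four rulings
which are the images of $S_0,\iota S_0,S_1,\iota S_1$. The inertia along these
rulings has order $17$.

\subsection{A rational tacnode}
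The unit $4+\sqrt{17}$ has norm $-1$ and is a square modulo $\fl$, as is $-1$.
So we may also uniformize $Z$ and $Y$ by $\HH\times\overline\HH$, where
$\overline\HH$ is the lower half plane. Let $z=(z_0,\overline z_0)$ with
$z_0=(1+i)/2$. This point is fixed by $g=\mat01{-2}2$, of order $4$, and by the
reflection $\rho(z_1,z_2)=(1-z_2,1-z_1)$. They generate its stabilizer $I$, a
dihedral reflection group of order $8$ which embeds in $\PSL_2(\F_{17})$. So $X$
is smooth at the image $P$ of $z$. In suitable local coordinates $\zeta_1,
\zeta_2$ at $z$, the invariants are $u=\zeta_1\zeta_2$ and
$v=\zeta_1^4+\zeta_2^4$. The curve $R$ is the tacnode $v^2=4u^4$.

\begin{lemma}\label{lem:17}
The point $P$ is rational, and the two branches of $R$ at $P$ are conjugate over
$\Q(\sqrt{17})$. There is a twist $Z'\to X$ of $Z/\tau$ on which $z$ is rational
and $\alpha$ vanishes.
\end{lemma}

\begin{proof}
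The surface $\PSL_2(\OO)\backslash\HH^2$ has $h(-68)=4$ elliptic points of order
$2$, and each has one elliptic preimage in $Y_0$. So $Y$ has at most four points
of order $4$. Two of them lie under $Q$ and $\iota Q$ and have type $(1,1)$. The
image of $z$ has type $(1,-1)$. It is not fixed by $\iota$, because $\PGL_2(K)$
has no element of order $8$. So there are exactly two points of this type, and
the image of $P$ in $X^+$ is rational.

Each Galois element therefore moves $z\in Z/\tau$ by an element of the
normalizer $I'$ of $I$ in $\PGL_2(\F_{17})$. This normalizer is dihedral of
order $16$ and lies in $\PSL_2(\F_{17})$. Hence $P$ is rational. The resulting
character $\chi\colon\Gal_\Q\to I'/I$ gives the action on the two branches.

The branches are the mirrors of $\rho$ and $g\rho$. They are thus images of the
fixed loci of $\tau$ and $W\tau$ on $Y_0$. On the untwisted quotient of $Y_0$,
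these two loci are each defined over $\Q$ and are exchanged by $\iota$. By
\S\ref{ss:covers}, $\chi$ is the character of $\Q(\sqrt{17})$.

Lift $\chi$ to a homomorphism $\psi\colon\Gal_\Q\to I'$ with image of order $2$.
Let $Z'$ be the twist of $Z/\tau$ by $\psi$. Then $z\in Z'(\Q)$, and on $Z'$ the
class $\alpha$ is the obstruction for $\psi$. This is $(17,-1)=0$.
\end{proof}

In particular both conics are $\PP^1_\Q$. We claim that the tangent to $R$ at
$P$ is not a ruling $C$. Such a ruling is defined over $\Q$, so it is not a
branch of $R$. It would meet $R$ only at $P$, with multiplicity $4$. The cover
restricted to $C$ would then have three branch points. The inertia at $P$ would
be the centre of $I$. The other two inertia generators would be conjugate in
$\PSL_2(\F_{17})$ to $\mat1x01$ and $\mat1{x'}01$, with $x'/x$ a nonsquare
because $\iota$ exchanges the two points. Their product has trace $2-xx'c^2$ for
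some $c$. This cannot vanish, since $2$ is a square modulo $17$. The claim
follows.

So the curves of bidegree $(1,1)$ tangent to $R$ at $P$ form a pencil over $\Q$
with smooth general member $C$. Such a curve meets $R$ in at most four points
other than $P$, and it has four branch points of index $17$. Locally it is
$v=cu^2+\cdots$, where $c$ is a coordinate on the pencil. Its preimage in $Z'$
has tangent cone $\zeta_1^4+\zeta_2^4=c\,\zeta_1^2\zeta_2^2$ at $z$.

A general rational tangent line to $Z'$ at $z$ therefore determines a member $C$
over $\Q$, together with a smooth rational branch of its preimage. This branch
is ramified of degree $2$ over $C$, and $\alpha$ vanishes on it. So there is a
coordinate $t$ on $C$, with $P$ at $\infty$, such that $\alpha$ vanishes over
$\Q((t^{-1/2}))$. Lemmas~\ref{lem:kill}(a) and~\ref{lem:conn} apply. This
completes the proof of Theorem~\ref{thm:covers}. \qed

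\section{Totally real $\ell$-adic towers}\label{s:tower}
The argument of \cite[\S5]{Kar} for $\ell=13,19$ now applies to three more
primes.

\begin{corollary}
For $\ell=17,29,31$ there is a totally real Galois extension of $\Q$ with group
$\SL_2(\Z_\ell)$, ramified at finitely many primes.
\end{corollary}

\begin{proof}
Take a surjection $\Gal_\Q\to\SL_2(\F_\ell)$ that is trivial on complex
conjugation. By \cite[Corollary~1(a)]{Ram}, it lifts to a finitely ramified
representation in $\SL_2(\Z_\ell)$. The lift is surjective because
$\ell\ge5$. Complex conjugation maps into the pro-$\ell$ kernel of reduction,
so it maps to the identity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces I}, J. reine angew.
Math. 373 (1987).
\bibitem{Deligne} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki,
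exp. 389 (1971).
\bibitem{DR} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its
application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000).
\bibitem{vdG} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.
\bibitem{HV} F. Hirzebruch and A. Van de Ven, \emph{Hilbert modular surfaces and
the classification of algebraic surfaces}, Invent. Math. 23 (1974).
\bibitem{Kar} E. E. Karabiyik, \emph{The groups $\SL_2(\F_{13})$ and
$\SL_2(\F_{19})$ are Galois over $\Q$}, arXiv:2609.03946.
\bibitem{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Studies
139, 1996.
\bibitem{Klueners} J. Kl\"uners, \emph{A polynomial with Galois group
$\SL_2(11)$}, J. Symbolic Comput. 30 (2000).
\bibitem{KM} J. Koll\'ar and M. Mella, \emph{Quadratic families of elliptic
curves and unirationality of degree 1 conic bundles}, arXiv:1412.3673.
\bibitem{Mestre90} J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\Q(T)$ de
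groupe de Galois $\widetilde A_n$}, J. Algebra 131 (1990).
\bibitem{Mestre4} J.-F. Mestre, \emph{Annulation, par changement de variable,
d'\'el\'ements de $\Br_2(k(x))$ ayant quatre p\^oles}, C. R. Acad. Sci. Paris 319
(1994).
\bibitem{Mestre7} J.-F. Mestre, \emph{Construction d'extensions r\'eguli\`eres
de $\Q(T)$ \`a groupes de Galois $\SL_2(\F_7)$ et $\widetilde M_{12}$}, C. R.
Acad. Sci. Paris 319 (1994).
\bibitem{Mestre8} J.-F. Mestre, \emph{Annulation, par changement de variable,
d'\'el\'ements de $\Br_2(k(x))$ ayant huit p\^oles, \`a r\'esidu constant}, C. R.
Acad. Sci. Paris 319 (1994).
\bibitem{Mestre5} J.-F. Mestre, \emph{Annulation, par changement de variable,
d'\'el\'ements de $\Br_2(k(x))$ ayant cinq p\^oles}, C. R. Acad. Sci. Paris 322
(1996).
\bibitem{Ogg} A. P. Ogg, \emph{Real points on Shimura curves}, in Arithmetic and
geometry I, Progr. Math. 35, 1983.
\bibitem{Ram} R. Ramakrishna, \emph{Deforming Galois representations and the
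conjectures of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002).
\bibitem{Rohrlich} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and
root numbers}, Compositio Math. 100 (1996).
\bibitem{Samuel} P. Samuel, \emph{Compl\'ements \`a un article de Hans Grauert
sur la conjecture de Mordell}, Publ. Math. IH\'ES 29 (1966).
\bibitem{Serre} J.-P. Serre, \emph{L'invariant de Witt de la forme
$\Tr(x^2)$}, Comment. Math. Helv. 59 (1984).
\bibitem{Shih} K.-y. Shih, \emph{On the construction of Galois extensions of
function fields and number fields}, Math. Ann. 207 (1974).
\bibitem{Wewers} S. Wewers, \emph{Field of moduli and field of definition of
Galois covers}, arXiv:math/0108003.
\bibitem{Zywina} D. Zywina, \emph{The inverse Galois problem for
$\PSL_2(\F_p)$}, Duke Math. J. 164 (2015).
\end{thebibliography}

\end{document}
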